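\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20mm]{geometry}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\bf Generic blow-up sets for the porous medium equation\\ with a nonsymmetric source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the blow-up set of nonnegative solutions to
\[
u_t=\Delta u^m+K(x)u^m\quad\text{in }\RN,
\]
where $m>1$, $N\ge1$, and $K$ is bounded and measurable. No symmetry, sign, smallness or limit at infinity is imposed on $K$. We prove that, for an open and dense set of initial data, the blow-up set is a connected subset of $\RN\cup\{\infty\}$. Conversely, the closure of any smooth bounded domain is the blow-up set of every solution for a suitable $K$. In this generality the blow-up profiles are not classified and the rescaled solution is not known to converge, so one cannot linearize at a limit. Our main tool is a stability estimate in $H^{-1}$ that holds along every solution with the exact growth rate. It shows that the blow-up time is locally Lipschitz, and it allows us to delay one part of a disconnected blow-up set while the other part blows up on time.
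\end{abstract}

\section{Introduction and main results}

We study the blow-up set of nonnegative solutions to the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u^m+K(x)u^m&\text{in }\RN\times(0,T),\\
u(\cdot,0)=f,
\end{cases}
\end{equation}
where $m>1$ and $N\ge1$. The initial data belong to
\[
\X=\{f\in C_0(\RN)\cap L^1(\RN)\mid f\ge0,\ f\not\equiv0\},\qquad \|f\|_\X=\|f\|_1+\|f\|_\infty .
\]
We write $u_f$ for the solution and $T=T(f)$ for its maximal existence time. If $T<\infty$, the \emph{blow-up set} $\Sigma(f)$ consists of the points of the sphere $\RN\cup\{\infty\}$ that have no neighborhood on which $u_f$ stays bounded up to time $T$. It is compact and nonempty.

With $\alpha=1/(m-1)$ and $\tau=\log\frac{T}{T-t}$, the \emph{rescaled solution} $v=(T-t)^\alpha u_f$ satisfies
\begin{equation}\label{R}
v_\tau=\Delta v^m+K(x)v^m-\alpha v .
\end{equation}
A stationary solution $W\in\X$ of \eqref{R} is called a \emph{profile}. Equivalently, $Z=(m-1)^{m\alpha}W^m$ solves the sublinear elliptic equation
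\[
-\Delta Z-K(x)Z+Z^{q-1}=0,\qquad q=1+\tfrac1m\in(1,2).
\]
Profiles have compact support, and $\Sigma(f)\cap\RN$ is the closure of the union of the supports of the profiles on which $v$ accumulates (Lemma \ref{limits}).

For $K\equiv1$ the picture is explicit. Up to translation, only one profile has a connected positivity set, and its support is a ball \cite{Gui}. Cort\'azar, del Pino and Elgueta \cite{CPE1,CPE2} proved that, for compactly supported $f$, the rescaled solution converges to a finite sum of translates of this profile. Thus $\Sigma(f)$ is a union of balls with disjoint interiors. They also showed that blow-up on one ball is stable. Disconnected blow-up sets do occur, because a sum of profiles with disjoint supports is again a profile.

Much less is known for variable $K$. Localized weights and power weights have been studied in \cite{FPV} and \cite{FIS}. In the nonsymmetric case, Zhang and Zhang \cite{ZZ} adapted the method of Cerami, Passaseo and Solimini \cite{CPS} to construct profiles with any number of bumps, when $K$ tends to $1$ from below and $K-1$ is locally small. They present this as a first step toward a description of general blow-up sets. Their theorem also shows that no short list of profiles can be expected. It is therefore natural to ask which blow-up sets are produced by typical solutions. For the semilinear heat equation on the line, the corresponding question was answered by Herrero and Vel\'azquez \cite{HV}: generic blow-up takes place at one point.

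We address this question for \eqref{P} under the following assumptions:
\begin{enumerate}
\item[(K1)] $K\in L^\infty(\RN)$.
\item[(K2)] $\int K\xi^2>\int|\nabla\xi|^2$ for some $\xi\in C_c^\infty(\RN)$.
\end{enumerate}
Condition (K2) makes every solution blow up in finite time. It holds whenever $K$ has a positive limit at infinity. In particular, the nonnegative coefficients of \cite{ZZ} are admitted, with no smallness condition. Our main result is the following.

\begin{theorem}\label{T1}
Assume (K1)--(K2). There is an open and dense set $\mathcal O\subset\X$ such that $\Sigma(f)$ is connected for every $f\in\mathcal O$.
\end{theorem}

Compactly supported functions are dense in $\X$, so the conclusion also holds on an open and dense set of compactly supported data. If $f\in\mathcal O$ and $u_f$ is bounded outside some ball, then $\Sigma(f)$ is a compact connected subset of $\RN$. The next theorem shows that no further restriction on its shape holds for all $K$.

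\begin{theorem}\label{T2}
Let $\Omega\subset\RN$ be a bounded connected open set with smooth boundary. There is $K$ satisfying (K1)--(K2) such that $\Sigma(f)=\overline\Omega$ for every $f\in\X$.
\end{theorem}

Theorem \ref{T1} comes from a quantitative instability result. The integral of $v^{m+1}$ decreases in $\tau$, so we may define the \emph{blow-up energy} and its lower semicontinuous envelope:
\[
\E(f)=\lim_{\tau\to\infty}\int_{\RN}v(x,\tau)^{m+1}\,dx,\qquad
\underline\E(f)=\lim_{r\to0}\ \inf_{\|\tilde f-f\|_\X<r}\E(\tilde f).
\]

\begin{theorem}\label{T3}
Assume (K1)--(K2). There is $\eta_0=\eta_0(N,m,\|K\|_\infty)>0$ such that $\underline\E(f)\le\E(f)-\eta_0$ whenever $\Sigma(f)$ is disconnected.
\end{theorem}

The proof also yields Lipschitz dependence of the blow-up time in a weak norm.

\begin{theorem}\label{T4}
Assume (K1). For each $\Lambda>0$ there is $C$ such that all $f,\tilde f\in\X$ with $\|f\|_\X,\|\tilde f\|_\X\le\Lambda$ satisfy
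\[
\big|\min\{T(f),\Lambda\}-\min\{T(\tilde f),\Lambda\}\big|\le C\|f-\tilde f\|_{H^{-1}} .
\]
\end{theorem}

We do not prove that $v$ converges, and we do not decide whether a multi-bump profile with connected support is stable. The coefficient in Theorem \ref{T2} changes sign.

The usual proof that a singularity is not generic linearizes at the limit of the rescaled flow and follows an unstable direction by means of a spectral gap; see \cite{SX} for mean curvature flow. Here there may be no limit. The solution could drift along a continuum of profiles, or to infinity, and no uniform gap is available. We use instead the estimate
\begin{equation}\label{key}
\|v(\tau)-\tilde v(\tau)\|_{H^{-1}}\le Ce^{\tau}\|v(0)-\tilde v(0)\|_{H^{-1}}
\end{equation}
for nearby solutions of \eqref{R}. The exponent matters. Delaying a part of the solution by a time $\e$ produces a change of size $\e e^\tau$, so any loss in the exponent would let the errors dominate. We obtain \eqref{key} from the positivity of the linearized flow and the scaling symmetry of \eqref{P}.

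If $\Sigma(f)$ has two separated parts, we glue the solution near one part to a delayed copy near the other. By \eqref{key}, the glued function is followed by a true solution until the delayed part has faded. To create the delay from a small change of the initial datum, we prove that the linearized flow has dense range, despite the free boundary. The required change may be negative where $f$ vanishes. We therefore compare two nonnegative perturbations of $f$, and control the first of them by a Liouville theorem.

Several ingredients are classical. The monotonicity of $\int v^{m+1}$ comes from the concavity method \cite{BH,LS}. Dense range is deduced from backward uniqueness for the adjoint, as in \cite{He}, and backward uniqueness from logarithmic convexity \cite{AN}. The use of a drop in a monotone quantity to obtain genericity follows \cite{CM}.

Section 2 collects a priori bounds and properties of profiles. Section 3 constructs the linearized flow. In Section 4 we prove \eqref{key} and Theorem \ref{T4}. Section 5 contains the Liouville theorem and its consequence for nearby solutions. Theorems \ref{T3} and \ref{T1} are proved in Section 6, and Theorem \ref{T2} in Section 7.

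\begin{notation}
We set $A=\Delta+K$, $\kappa=1+\|K\|_\infty$ and $L=\kappa-A$. The space $H^1=H^1(\RN)$ carries the inner product $(\psi,\zeta)_+=\langle L\psi,\zeta\rangle$ and the norm $\|\cdot\|_+$. The dual norm on $H^{-1}$ is $\|\phi\|_-=\|L^{-1}\phi\|_+$. These norms are equivalent to the usual ones, and $\|\phi\|_-\le\|\phi\|_2\le\|\phi\|_+$. We write $h^\pm=\max\{\pm h,0\}$. Constants may always depend on $N$, $m$ and $\|K\|_\infty$. In Sections 2--5 only (K1) is assumed unless we say otherwise, and $T(f)=\infty$ is allowed.
\end{notation}

\section{Preliminary results}

This section contains the a priori estimates for \eqref{R} and the basic properties of profiles.

Let $S_\tau f=e^{-\alpha\tau}u_f(1-e^{-\tau})$ be the solution of \eqref{R} with datum $f$. It exists for all $\tau\ge0$ if and only if $T(f)\ge1$. Since $u_{\mu f}(t)=\mu u_f(\mu^{m-1}t)$, we have $T(\mu f)=\mu^{1-m}T(f)$, and the rescaled solution of $f$ is $S_\tau(T(f)^\alpha f)$. If $T(f)\ge1$, the same identity gives
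\begin{equation}\label{scale}
S_\tau(\mu f)=\mu\,\vartheta^{-\alpha}S_{\tau-\log\vartheta}f,\qquad \vartheta=1+(1-\mu^{m-1})(e^\tau-1),
\end{equation}
as long as $\vartheta>0$. For a solution $v$ of \eqref{R} we put
\[
M(\tau)=\int v^{m+1},\qquad J(\tau)=\frac12\int\big(|\nabla v^m|^2-Kv^{2m}\big)+\frac{m\alpha}{m+1}M(\tau).
\]
We use the following standard facts; see \cite{Va,LS,Sa,DF}, and \cite{BC} for (iv).

\begin{lemma}\label{std}
\begin{enumerate}
\item For $f\in\X$ there is a maximal weak solution $u_f\in C([0,T(f));\X)$. It is unique among continuous solutions that are bounded in $L^1\cap L^\infty$ on compact time intervals. If $T(f)<\infty$, then $\|u_f(t)\|_\infty\to\infty$ as $t\to T(f)$. The comparison principle holds in $\RN$ and in open subsets. If $f_n\to f$ in $\X$, then $\liminf T(f_n)\ge T(f)$ and $u_{f_n}\to u_f$ in $C([0,t];\X)$ for $t<T(f)$.
\item A solution of \eqref{R} with $0\le v\le\Lambda$ on $\RN\times[\tau-1,\tau]$ is H\"older continuous on $\RN\times[\tau-\frac12,\tau]$, with exponent and norm depending only on $\Lambda$.
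\item Let $v=S_\tau f$. Then $v^m(\tau)\in H^1$ for $\tau>0$, $M'=M-2(m+1)J$ a.e., and
\[
J(\tau_2)+\frac{4m}{(m+1)^2}\int_{\tau_1}^{\tau_2}\big\|\partial_\tau v^{(m+1)/2}\big\|_2^2\,d\tau\le J(\tau_1)\qquad(0<\tau_1<\tau_2).
\]
\item The function $(e^\tau-1)^\alpha S_\tau f(x)$ is nondecreasing in $\tau$.
\end{enumerate}
\end{lemma}

The function
\begin{equation}\label{ode}
\bar u(t)=(\alpha/\kappa)^\alpha(2-t)^{-\alpha},\qquad c_0:=\bar u(0),
\end{equation}
is a supersolution of \eqref{P}. Hence $T(f)\ge c\|f\|_\infty^{1-m}$, and $\|S_\tau f\|_\infty\ge c_0$ for all $\tau$ if $T(f)=1$.

Under (K2) we have $T(f)<\infty$, by Kaplan's argument \cite{Ka}. Indeed, let $\varphi\ge0$ be the principal Dirichlet eigenfunction of $A$ in a large ball, extended by zero. Then $\int f\varphi>0$ and $A\varphi\ge\lambda\varphi$ with $\lambda>0$. Therefore $\frac d{dt}\int u\varphi\ge c(\int u\varphi)^m$.

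\begin{lemma}\label{bounds}
Let $T(f)\ge1$, $\|f\|_\X\le\Lambda$ and $v=S_\tau f$. Then $M$ is nonincreasing. There are $C$ and $\gamma\in(0,1)$, depending only on $\Lambda$, such that $\|v(\tau)\|_\X\le C$ for $\tau\ge0$ and
\[
\|v\|_{C^\gamma(\RN\times[1,\infty))}+\sup_{\tau\ge1}\|v^m(\tau)\|_++\int_1^\infty\big\|\partial_\tau v^{(m+1)/2}\big\|_2^2\,d\tau\le C .
\]
\end{lemma}

\begin{proof}
We have $(M')^2\le4M\|\partial_\tau v^{(m+1)/2}\|_2^2$. By Lemma \ref{std} (iii),
\[
M''\ge M'+\frac{2m}{m+1}\frac{(M')^2}{M}
\]
in the sense of distributions. Thus $Y=M^{-(m-1)/(m+1)}$ satisfies $Y''\le Y'$. If $Y'$ were negative at some time, $Y$ would reach zero in finite time. Hence $M'\le0$ and $J\ge0$. Moreover $2(m+1)J(1)\le\int_0^1(M-M')\le2M(0)$, which bounds $J$ and the dissipation for $\tau\ge1$.

On a short interval $[0,\tau_0]$ depending on $\Lambda$, comparison with constants bounds $\|v\|_\infty$. For $\tau\ge\tau_0$, Lemma \ref{std} (iv) gives $Av^m\ge-\alpha v/(e^{\tau}-1)$, so $-\Delta v^m\le C(v^m+1)$. The local maximum principle \cite[Theorem 8.17]{GT} and the bound on $M$ then bound $\|v\|_\infty$. Finally
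\[
\frac d{d\tau}\int v\le\kappa\int v^m-\alpha\int v\le CM-\frac\alpha2\int v ,
\]
which bounds $\|v\|_1$. The remaining assertions follow from the bound on $J$ and Lemma \ref{std} (ii).
\end{proof}

We will often use the following interpolation fact, obtained by testing with small bumps:
\begin{equation}\label{interp}
\text{on bounded subsets of $C^\gamma\cap L^1$, smallness in $H^{-1}$ implies smallness in $L^\infty$ and $L^{m+1}$.}
\end{equation}

\begin{lemma}\label{barrier}
For $r\in(0,1]$ there is $\delta(r)>0$ with the following property. If a solution of \eqref{R} satisfies $v\le\delta(r)$ on $B(x_0,r)\times[\tau_1,\tau_2]$, then $v(x_0,\tau)^{m-1}\le Ce^{\tau_1-\tau}$ for $\tau\in[\tau_1,\tau_2]$.
\end{lemma}

\begin{proof}
Let $x_0=0$, $\tau_1=0$ and $t=1-e^{-\tau}$. The pressure $p=m\alpha e^\tau v^{m-1}$ solves
\[
p_t=(m-1)p\Delta p+|\nabla p|^2+\tfrac{(m-1)^2}{m}Kp^2 .
\]
Take $\bar p=P+B(t)$ with $P=c|x|^4/(1-t)$ and $c\in(0,1]$. For $|x|\le1$, the right-hand side evaluated at $\bar p$ is at most
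\[
C\Big(\frac{cP}{1-t}+B\Big(\frac{cP}{1-t}\Big)^{1/2}+B^2\Big)\le\frac P{1-t}+C_1B^2,
\]
if $c$ is small. So $\bar p$ is a supersolution for $B=1/(C_1(2-t))$. It dominates $p$ on the parabolic boundary if $m\alpha\delta^{m-1}\le\min\{cr^4,1/(2C_1)\}$. Hence $p(0,t)\le1/C_1$.
\end{proof}

\begin{lemma}\label{prof}
Let $W$ be a profile, $\Omega=\{W>0\}$ and $d(x)=\operatorname{dist}(x,\RN\setminus\Omega)$.
\begin{enumerate}
\item $\Omega$ is bounded and $W^{m-1}\le Cd^2$, where $C$ depends on $W$.
\item $\int W^{m+1}\ge\eta_0$ for a constant $\eta_0=\eta_0(N,m,\|K\|_\infty)>0$.
\item $\Omega$ has finitely many components $\Omega_i$, and each $W_i=W1_{\Omega_i}$ is a profile.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{barrier} shows that $\Omega$ is bounded. The function $Z=W^m$ belongs to $W^{2,p}$ for all $p<\infty$ and satisfies $|\Delta Z|\le CZ^{1/m}$. If $Z(x_0)=0$, the Harnack inequality gives $\sup_{B(x_0,r)}Z\le Cr^2\sup_{B(x_0,2r)}Z^{1/m}$. So $k(r)=r^{-2m\alpha}\sup_{B(x_0,r)}Z$ satisfies $k(r)\le Ck(2r)^{1/m}$. Since $k$ is bounded for $r\ge1$, it is bounded for all $r$. This proves (i).

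We have $\|W\|_\infty^{m-1}\ge\alpha/\kappa$, since otherwise $Z$ would be subharmonic. As $-\Delta Z\le\kappa Z$, the local maximum principle gives (ii). Since $Z$ and $\nabla Z$ vanish on $\partial\Omega$, each $W_i$ is a profile. By (ii) there are finitely many of them.
\end{proof}

This is the constant $\eta_0$ of Theorem \ref{T3}.

\begin{lemma}\label{limits}
Let $T(f)=1$ and $v=S_\tau f$.
\begin{enumerate}
\item Let $\tau_n\to\infty$ and $x_n\in\RN$. Along a subsequence, $K(x_n+\cdot)$ converges weakly-$*$ to some $K_\infty$, and $v(x_n+\cdot,\tau_n+\cdot)\to W$ locally uniformly in $\RN\times\R$, where $W$ is zero or a profile for $K_\infty$.
\item $\Sigma(f)\cap\RN$ is the closure of the union of the sets $\{W>0\}$, over all limits $W$ with $x_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{bounds}; the limit is stationary because the dissipation is finite. A point where some limit is positive belongs to $\Sigma(f)$. If all limits vanish near $x_0$, then $v\to0$ uniformly near $x_0$, and $x_0\notin\Sigma(f)$ by Lemma \ref{barrier}.
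\end{proof}

\section{The linearized flow}

In this section we linearize \eqref{R} along an arbitrary solution and show that the resulting flow has dense range. No regularity of the free boundary is used.

Suppose that $\phi\in C(I;L^2)$ solves $\phi_\tau=AX-\alpha\phi+R$ on an interval $I$, with $X\in L^\infty(I;L^2)$ and $R\in L^\infty(I;H^{-1})$. Then $g=L^{-1}\phi$ is Lipschitz with values in $L^2$, and
\begin{equation}\label{id}
\frac12\frac d{d\tau}\|\phi\|_-^2=-\int X\phi+\kappa\int Xg-\alpha\|\phi\|_-^2+\langle R,g\rangle .
\end{equation}
For bounded $a(x,\tau)\ge0$, we call $\phi\in C(I;L^2)$ an \emph{$a$-solution} if $\phi_\tau=A(a\phi)-\alpha\phi$. In this case
\begin{equation}\label{en}
\frac d{d\tau}\|\phi\|_-^2+\int a\phi^2\le\kappa^2\int ag^2-2\alpha\|\phi\|_-^2 .
\end{equation}
The difference of two solutions $v,\tilde v$ of \eqref{R} is an $a$-solution with
\begin{equation}\label{secant}
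a=m\int_0^1\big(r\tilde v+(1-r)v\big)^{m-1}dr\ge v^{m-1}.
\end{equation}

\begin{lemma}\label{weak}
Let $\phi_n$ be $a_n$-solutions on $[\sigma,\tau]$, with $a_n\to a\in C([\sigma,\tau];C_0(\RN))$ uniformly. If $\phi_n(s)\wto\phi(s)$ in $H^{-1}$ for each $s$, then
\[
\limsup_n\|\phi_n(\tau)\|_-^2\le e^{-2\alpha(\tau-\sigma)}\limsup_n\|\phi_n(\sigma)\|_-^2+\kappa^2\|a\|_\infty\int_\sigma^\tau\|\phi(s)\|_-^2\,ds .
\]
\end{lemma}

\begin{proof}
The functions $L^{-1}\phi_n(s)$ are uniformly bounded in $H^1$ and converge in $L^2_{loc}$. Since $a$ vanishes at infinity, we may pass to the limit in the integrated form of \eqref{en}.
\end{proof}

\begin{proposition}\label{lin}
Let $v$ solve \eqref{R}, with values in $\X$, on an open interval containing $[\sigma,\tau]$, and let $a=mv^{m-1}$. There is a bounded linear operator $U(\tau,\sigma)$ on $H^{-1}$ with the following properties.
\begin{enumerate}
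\item Let $\phi_k$ be $a_k$-solutions on $[\sigma,\tau]$, where $a_k\ge a/m$ and $a_k\to a$ uniformly. If $\phi_k(\sigma)\wto\phi^0$ in $H^{-1}$, then $\phi_k(\tau)\wto U(\tau,\sigma)\phi^0$.
\item The adjoint $U(\tau,\sigma)^*$ maps nonnegative functions of $H^1$ to nonnegative functions. For $\zeta\in H^2$, the function $\psi(\sigma)=U(\tau,\sigma)^*\zeta$ is absolutely continuous in $H^1$, and
\[
-\frac d{d\sigma}\|\psi\|_+^2\le\kappa^2\int a\psi^2-2\alpha\|\psi\|_+^2 .
\]
\item $U(\tau,\sigma)$ has dense range.
\end{enumerate}
\end{proposition}

By \eqref{secant}, part (i) applies to difference quotients between $v$ and any solutions converging to $v$.

\begin{proof}
Multiplying by an exponential, we remove the term $-\alpha\phi$. We use the reversed time $s\in[0,\ell]$, $\ell=\tau-\sigma$, so that $s=0$ corresponds to $\tau$. By Lemma \ref{std} (iv), $\partial_sa\le Ca$. Mollifying $a$ and adding a constant, we obtain smooth functions $b_n$ with bounded derivatives such that
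\[
b_n\ge a+1/n,\qquad b_n\to a\ \text{ uniformly},\qquad \partial_sb_n\le Cb_n .
\]

\noindent{\bf Step 1.} \emph{The regularized adjoint problem.} Let $\zeta\in H^2\setminus\{0\}$ and write $b=b_n$. Let $\theta\in C([0,\ell];L^2)\cap L^2(0,\ell;H^1)$ solve $(\theta/b)'=A\theta$ with $\theta(0)=bA\zeta$. Then $\psi=\psi_n=\zeta+\int_0^s\theta$ satisfies $\psi'=\theta=bA\psi$. If $\zeta\ge0$, then $\psi\ge0$ by the maximum principle. Put
\[
D=\|\psi\|_+^2,\qquad F=\int b(A\psi)^2 .
\]
We have $\|\theta\|_2^2\le CF$ and $(\theta,\psi)_+=-F+\kappa\int\theta\psi$. Therefore, with constants independent of $n$,
\begin{equation}\label{DF}
D'+F\le\kappa^2\int b\psi^2,\qquad
F'=\int b'(A\psi)^2+2\langle A\theta,\theta\rangle\le CF-2\|\theta\|_+^2 .
\end{equation}
As long as $D>0$, the quotient $Q=F/D$ satisfies
\[
DQ'\le CF-2\|\theta\|_+^2-2Q(\theta,\psi)_+=CF-2\|\theta+Q\psi\|_+^2+2\kappa Q\int\theta\psi .
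\]
Since $Q\int\theta\psi\le\int\theta(\theta+Q\psi)\le\|\theta\|_2\|\theta+Q\psi\|_+$, the right-hand side is at most $CF$. Thus
\begin{equation}\label{freq}
Q'\le CQ,\qquad D'\ge-C(1+Q)D .
\end{equation}

\noindent{\bf Step 2.} \emph{Passage to the limit.} Let $\mathcal G$ be the closure of $\{(\phi,\sqrt a\,\phi)\mid\phi\in L^2(0,\ell;L^2)\}$ in $L^2(0,\ell;H^{-1})\times L^2(0,\ell;L^2)$. It is a weakly closed subspace. By \eqref{DF}, along a subsequence, $\psi_n\wto\psi$ in $H^1(0,\ell;H^1)$ and $\sqrt aA\psi_n\wto y$ in $L^2$. Then $(A\psi,y)\in\mathcal G$. Since $(b_n-a)A\psi_n\to0$ in $L^2$, we have $\psi'=\sqrt a\,y$. By density,
\begin{equation}\label{dual}
\int_0^\ell\langle\phi,\psi'\rangle\,ds=\iint wy\qquad\text{for all }(\phi,w)\in\mathcal G .
\end{equation}

Let $\phi_k$ be as in (i). By \eqref{en} and $a\le ma_k$, a subsequence satisfies $(\phi_k,\sqrt a\,\phi_k)\wto(\phi,w)\in\mathcal G$ and $a_k\phi_k\wto\sqrt a\,w$. We may also assume that the final values, taken at $s=0$, converge weakly to some $\phi^1$. Testing with $\psi_n$ and letting $k\to\infty$ gives
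\[
\langle\phi^0,\psi_n(\ell)\rangle-\langle\phi^1,\zeta\rangle=\int_0^\ell\langle\phi,\psi_n'\rangle\,ds-\iint w\sqrt aA\psi_n .
\]
By \eqref{dual}, the right-hand side tends to $0$ as $n\to\infty$. Hence
\[
\langle\phi^1,\zeta\rangle=\langle\phi^0,\psi(\ell)\rangle .
\]
Every $\phi^0\in H^{-1}$ arises in this way: take $a_k=b_k$ and initial values in $L^2$ converging to $\phi^0$. So neither $\psi(\ell)$ nor $\phi^1$ depends on the subsequences. Since $\|\psi(\ell)\|_+\le C\|\zeta\|_+$, this defines $U(\tau,\sigma)$ and proves (i).

We claim that $\psi_n(\ell)\to\psi(\ell)$ strongly in $H^1$. The convergence holds in $L^2$, by Rellich's theorem and because $\psi_n(\ell)-\zeta=\int_0^\ell b_nA\psi_n$ is small outside a large ball for large $n$. By lower semicontinuity and \eqref{dual} applied to $(A\psi,y)$,
\[
\liminf_n\big[\langle A\psi_n,\psi_n\rangle\big]_0^\ell=\liminf_n2\iint b_n(A\psi_n)^2\ge2\iint y^2=\big[\langle A\psi,\psi\rangle\big]_0^\ell .
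\]
As $\langle A\psi,\psi\rangle=\kappa\|\psi\|_2^2-\|\psi\|_+^2$, the claim follows. All of this applies on each interval $[0,s]$, so \eqref{DF} gives (ii).

\noindent{\bf Step 3.} \emph{Backward uniqueness.} Fix $s_0\in(0,\ell)$. By \eqref{DF}, $F(s_0)\le C(s_0)\|\zeta\|_+^2$. If $\|\psi(s_0)\|_+>\frac12\|\zeta\|_+$, then $Q(s_0)\le C(s_0)$ for large $n$. By \eqref{freq} and strong convergence,
\[
\|\psi(\ell)\|_+\ge c(s_0)\|\zeta\|_+,\qquad c(s_0)>0 .
\]
This implication extends by density to all $\zeta\in H^1$. Also $\psi(s_0)\to\zeta$ as $s_0\to0$, first for $\zeta\in H^2$ and then, by uniform boundedness, for $\zeta\in H^1$. Hence $U(\tau,\sigma)^*$ is injective, which is (iii).
\end{proof}

\section{Local stability estimates}

We now prove \eqref{key}, first for the linearized flow and then for differences of solutions.

\begin{proposition}\label{sharp}
Let $T(f)\ge1$, $\|f\|_\X\le\Lambda$ and $v=S_\tau f$. Then
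\[
\|U(\tau,\sigma)\|\le C(\Lambda)e^{\tau-\sigma}\qquad(0<\sigma\le\tau).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{lin} (ii) we may assume $\tau\ge1$. Apply \eqref{scale} with initial time $\sigma$ and differentiate at $\mu=1$. Proposition \ref{lin} (i) gives
\[
U(\tau,\sigma)v(\sigma)=v(\tau)+(m-1)(e^{\tau-\sigma}-1)Av^m(\tau).
\]
By Lemma \ref{bounds}, the $H^{-1}$ norm of this expression is at most $Ce^{\tau-\sigma}$. Let $\zeta\in H^2$ and $\psi(\sigma)=U(\tau,\sigma)^*\zeta$. By positivity, $|\psi(\sigma)|\le U(\tau,\sigma)^*|\zeta|$. Hence
\begin{equation}\label{L1}
\int v(\sigma)|\psi(\sigma)|\le\big\langle U(\tau,\sigma)v(\sigma),|\zeta|\big\rangle\le Ce^{\tau-\sigma}\|\zeta\|_+ .
\end{equation}
Choose $\delta>0$ so that $\kappa^2a\le\alpha$ on $\{v\le\delta\}$. On $\{v>\delta\}$ we interpolate $L^2$ between $L^1$ and $L^r$, where $r>2$ and $H^1\subset L^r$. Young's inequality then gives
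\[
\kappa^2\int a\psi^2\le2\alpha\|\psi\|_+^2+C\Big(\int v|\psi|\Big)^2 .
\]
By Proposition \ref{lin} (ii) and \eqref{L1}, $-\frac d{d\sigma}\|\psi\|_+^2\le Ce^{2(\tau-\sigma)}\|\zeta\|_+^2$. Integrating in $\sigma$ completes the proof.
\end{proof}

\begin{proposition}\label{lip}
For each $\Lambda$ there is $C$ with the following properties. Let $f,\tilde f\in\X$ satisfy $\|f\|_\X,\|\tilde f\|_\X\le\Lambda$ and $T(f)\ge1$. Put $d=\|f-\tilde f\|_-$ and $f_r=f+r(\tilde f-f)$.
\begin{enumerate}
\item If $T(f_r)\ge1$ for all $r\in[0,1]$, then $\|S_\tau f-S_\tau\tilde f\|_-\le Ce^\tau d$ for all $\tau\ge0$.
\item In general $T(\tilde f)\ge1-Cd$. If $Ce^\tau d\le1$, then $S_\tau\tilde f$ is defined and $\|S_\tau f-S_\tau\tilde f\|_-\le Ce^\tau d$. Moreover $S_\tau\tilde f$ is bounded by $C$ in $\X$, and also in $C^\gamma$ if $\tau\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $\tau\le1$ use \eqref{en}. Let $\tau>1$ and $\zeta\in H^1$. By \eqref{en}, the function $r\mapsto\langle S_\tau f_r,\zeta\rangle$ is Lipschitz, and the difference quotients of $S_1f_r$ are bounded by $Cd$ in $H^{-1}$. At a point of differentiability, Proposition \ref{lin} (i) shows that the derivative equals $\langle U(\tau,1)\phi^0,\zeta\rangle$. Here $\|\phi^0\|_-\le Cd$ and $U$ is taken along $S_\tau f_r$. Apply Proposition \ref{sharp} and integrate in $r$.

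(ii) Let $T_0=\min_rT(f_r)$, which is attained by lower semicontinuity. We have $T_0\ge c(\Lambda)$, and by (i) we may assume $T_0<1$. Put $\mu=T_0^\alpha$. Then $T(\mu f_r)\ge1$ for all $r$, with equality for some $r_0$. By \eqref{ode}, Lemma \ref{bounds} and \eqref{interp},
\[
\|S_\tau(\mu f_{r_0})\|_-\ge c\qquad(\tau\ge1).
\]
On the other hand, \eqref{scale} gives $\|S_\tau(\mu f)\|_-\le C((1-T_0)e^\tau)^{-\alpha}$. Choose $\tau\ge1$ so that $(1-T_0)e^\tau$ is a large constant and this bound is at most $c/2$. Then (i) yields $c/2\le Ce^\tau d$, that is, $1-T_0\le Cd$.

Now apply \eqref{scale} to $\mu f$ and $\mu\tilde f$ with the factor $\mu^{-1}$. We have $\vartheta=1-(T_0^{-1}-1)(e^\tau-1)\in[\frac12,1]$ if $e^\tau d$ is small enough. The remaining assertions follow from (i) and Lemma \ref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By symmetry we may assume $t_1:=\min\{T(f),\Lambda\}\ge T(\tilde f)$. Since $T(t_1^\alpha f)\ge1$, Proposition \ref{lip} (ii) gives $T(\tilde f)/t_1\ge1-C\|f-\tilde f\|_-$.
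\end{proof}

Under (K2), $T$ is therefore finite and continuous on $\X$. By Lemma \ref{bounds},
\begin{equation}\label{Einf}
\E(f)=\inf_{\tau\ge0}\big\|S_\tau(T(f)^\alpha f)\big\|_{m+1}^{m+1}.
\end{equation}
Hence $\E$ is upper semicontinuous. It is invariant under $f\mapsto\mu f$ and under the flow $S_\tau$.

\section{Behavior of nearby solutions}

A perturbation of size $\e$ can become visible at the time $\tau=\log(1/\e)$. In this section we show that it then either has no effect or removes a whole component of a limit profile. The first step is a Liouville theorem.

\begin{lemma}\label{liou}
Let $W$ be zero or a profile. Let $V\ge0$ be a continuous solution of \eqref{R} for all $\tau\in\R$, bounded in $L^1\cap L^\infty$, such that $\|V(\tau)-W\|_-\le Ce^\tau$. Then there are constants $c_i\ge0$ such that
\[
V(\tau)=\sum_i(1+c_ie^\tau)^{-\alpha}W_i ,
\]
where the $W_i$ are the components of $W$ given by Lemma \ref{prof}.
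\end{lemma}

\begin{proof}
By \eqref{interp}, $V(\tau)\to W$ in $L^\infty\cap L^{m+1}$ as $\tau\to-\infty$. If $W=0$, the monotonicity of $M$ gives $V=0$. So let $\Omega=\{W>0\}\ne\emptyset$ and $a=mW^{m-1}$.

For $\tau_n\to-\infty$, the functions $\phi_n(\tau)=e^{-\tau_n}(V(\tau_n+\tau)-W)$ are $a_n$-solutions, with $a_n\to a$ uniformly on bounded time intervals. By \eqref{en},
\[
\|\phi_n(\tau)\|_-^2+\int_{\tau-1}^\tau\!\int a_n\phi_n^2\le Ce^{2\tau}.
\]
Along a subsequence, $\phi_n(\tau)\wto\phi(\tau)$ for each $\tau$ and $a_n\phi_n\wto X$ in $L^2_{loc}(\R;L^2)$. Here $\phi_\tau=AX-\alpha\phi$, $X=0$ outside $\Omega$, and $X=a\phi$ in $\Omega$. Write $\phi=e^\tau W\rho$ in $\Omega$. Since $AW^m=\alpha W$,
\begin{equation}\label{rho}
W^{m+1}\rho_\tau=m\operatorname{div}(W^{2m}\nabla\rho)\quad\text{in }\Omega\times\R,\qquad
\sup_\tau\int_{\tau-1}^\tau\!\int_\Omega W^{m+1}\rho^2<\infty .
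\end{equation}
Let $d$ be as in Lemma \ref{prof} and $\omega_k=\min\{1,(kd-1)^+\}$. After mollifying in time, we may test \eqref{rho} with $\omega_k^2\rho$. This gives
\[
\frac d{d\tau}\int\omega_k^2W^{m+1}\rho^2+m\int\omega_k^2W^{2m}|\nabla\rho|^2\le4m\int W^{2m}|\nabla\omega_k|^2\rho^2\le C\int_{\{0<d<2/k\}}W^{m+1}\rho^2 ,
\]
where we used $W^{m-1}\le Cd^2$. The last term tends to zero in $L^1_{loc}(\R)$ as $k\to\infty$. Hence
\[
\int_{-\infty}^0\int_\Omega W^{2m}|\nabla\rho|^2<\infty .
\]
Thus every weak limit of the translates $\rho(\cdot,\tau-k)$ has zero gradient. By a diagonal argument, we may choose $\tau_n$ so that $\nabla\rho=0$.

By \eqref{rho}, $\rho$ now equals a constant $-\alpha c_i$ on each $\Omega_i\times\R$. The difference $\phi+\alpha e^\tau\sum c_iW_i$ then solves $\partial_\tau\phi'=-\alpha\phi'$ and is $O(e^\tau)$ as $\tau\to-\infty$, so it vanishes.

The function $V^*=\sum_i(1+c_ie^\tau)^{-\alpha}W_i$ solves \eqref{R} for very negative $\tau$. We have shown that $e^{-\tau_n}(V-V^*)(\tau_n+\tau)\wto0$ for each $\tau$, with norm at most $Ce^\tau$. Apply Lemma \ref{weak} on $[-k,0]$ and let $k\to\infty$. We obtain
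\[
\|V(\tau_n)-V^*(\tau_n)\|_-=o(e^{\tau_n}).
\]
Proposition \ref{lip} (ii), started at the time $\tau_n$, shows that $V^*$ exists for all $\tau$ and equals $V$. In particular $c_i\ge0$.
\end{proof}

\begin{proposition}\label{alt}
Assume (K1)--(K2). Let $f_n\to f$ in $\X$ and $T(f_n)=T(f)=1$. Suppose that $\|f_n-f\|_-=O(e^{-\ell_n})$ with $\ell_n\to\infty$. Then
\[
\liminf_n\E(f_n)\le\E(f)-\eta_0\qquad\text{or}\qquad\sup_{0\le\tau\le\ell_n}\|S_\tau f_n-S_\tau f\|_\infty\to0 .
\]
\end{proposition}

\begin{proof}
Put $v=S_\tau f$ and $w_n=S_\tau f_n$. By Proposition \ref{lip} and Lemma \ref{bounds},
\begin{equation}\label{close}
\|w_n(\tau)-v(\tau)\|_-\le Ce^{\tau-\ell_n}\qquad(\tau\ge0).
\end{equation}
Let $x_n\in\RN$ be arbitrary. Along a subsequence, $v(x_n+\cdot,\ell_n+\cdot)\to W$ and $w_n(x_n+\cdot,\ell_n+\cdot)\to V$ locally uniformly. Lemma \ref{liou} applies with the coefficient $K_\infty$ of Lemma \ref{limits}, and gives $V\le W$. Since the points $x_n$ were arbitrary,
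\begin{equation}\label{below}
\big\|(w_n-v)^+(\ell_n+\tau)\big\|_\infty\to0\qquad\text{for each fixed }\tau .
\end{equation}

Suppose that the second alternative fails. Along a subsequence, $|w_n-v|(x_n,\tau_n)\ge c>0$ for some $x_n$ and $\tau_n\le\ell_n$. Continuous dependence gives $\tau_n\to\infty$. By \eqref{close} and \eqref{interp}, $\ell_n-\tau_n$ is bounded. So $V\ne W$ for these points $x_n$, and $c_i>0$ for some $i$. We use the convergence on $x_n+\Omega_i$, and \eqref{below} together with the $L^1$ bounds elsewhere. This gives, for each fixed $\tau$,
\[
\limsup_n\int w_n(\ell_n+\tau)^{m+1}\le\E(f)-\Big(1-(1+c_ie^\tau)^{-\alpha(m+1)}\Big)\int W_i^{m+1}.
\]
Letting $\tau\to\infty$ and using \eqref{Einf} and Lemma \ref{prof}, we obtain the first alternative.
\end{proof}

\section{Connectedness of the blow-up set}

This section proves Theorems \ref{T3} and \ref{T1}. We first show that a solution can be glued to a delayed copy of itself across a region where it does not blow up.

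\subsection{Delaying a part of a solution}

Let $\chi\in C_c^\infty(\RN;[0,1])$, let $G$ be the closure of $\{0<\chi<1\}$, and let $G_1$ be an open neighborhood of $G$.

\begin{lemma}\label{glue}
Let $T(f)\ge1$, $\|f\|_\X\le\Lambda$ and $w=S_\tau f$. Assume that $w^{m-1}\le\Lambda e^{-\tau}$ on $G_1\times[0,\ell]$, where $\ell$ is an integer. For $\e\in(0,1)$ put
\[
w_\e=S_\tau((1-\e)f),\qquad \check w=\chi w+(1-\chi)w_\e .
\]
Then, for all integers $0\le j\le\ell$,
\[
\|S_{\ell-j}\check w(j)-\check w(\ell)\|_-\le C\e e^{\ell-j/2},\qquad C=C(\Lambda,\chi,G_1).
\]
\end{lemma}

\begin{proof}
By comparison, $w_\e\le\check w\le w$. Put $\phi=w-w_\e$, $z=w^m-w_\e^m=a\phi$ and $\mathcal D=\int z\phi$. Then $a\le Ce^{-\tau}$ on $G_1\times[0,\ell]$. By Proposition \ref{lip} (i) and \eqref{en},
\begin{equation}\label{global}
\|\phi(\tau)\|_-\le C\e e^\tau,\qquad\int_\tau^{\tau+1}\mathcal D\le C\e^2e^{2\tau}.
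\end{equation}
For a cut-off function $\omega$, the commutator $[A,\omega]z=2\operatorname{div}(z\nabla\omega)-z\Delta\omega$ satisfies $\|[A,\omega]z\|_-\le C\|z\|_{L^2(\operatorname{supp}\nabla\omega)}$.

\noindent{\bf Step 1.} \emph{A better bound on $G$.} Take $\omega\in C_c^\infty(G_1)$ with $\omega=1$ on $G$. Then
\[
(\omega\phi)_\tau=A(a\omega\phi)-\alpha\omega\phi-[A,\omega]z,\qquad\|[A,\omega]z\|_-^2\le Ce^{-\tau}\mathcal D .
\]
From \eqref{id} and Young's inequality we get
\[
\frac d{d\tau}\|\omega\phi\|_-^2+\int\omega^2z\phi\le Ce^{-\tau}\big(\|\omega\phi\|_-^2+\mathcal D\big).
\]
Since $\|\omega\phi\|_-\le C\|\phi\|_-$, integration and \eqref{global} give
\begin{equation}\label{local}
\int_0^i\!\int_Gz\phi\le C\e^2e^i\qquad(0\le i\le\ell).
\end{equation}

\noindent{\bf Step 2.} \emph{The error over a unit of time.} For $\tau\in[i,i+1]\subset[0,\ell]$ let $y=S_{\tau-i}\check w(i)$. Again $w_\e\le y\le w$. Put $E=y-\check w$ and $X=y^m-\chi w^m-(1-\chi)w_\e^m$. Then
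\[
E_\tau=AX-\alpha E+[A,\chi]z .
\]
Outside $G$ we have $X=y^m-\check w^m$, so $XE\ge cX^2$. On $G$ we have $|X|\le z$, $|E|\le\phi$ and $z^2\le Cz\phi$. Hence \eqref{id} gives
\[
\frac d{d\tau}\|E\|_-^2\le C\|E\|_-^2+C\int_Gz\phi .
\]
As $E(i)=0$, \eqref{local} yields $\|S_1\check w(i)-\check w(i+1)\|_-\le C\e e^{i/2}$.

\noindent{\bf Step 3.} \emph{Summation.} Both $S_1\check w(i)$ and $\check w(i+1)$ lie below $w(i+1)$. So Proposition \ref{lip} (i) applies to the segment joining them, and
\[
\|S_{\ell-i}\check w(i)-S_{\ell-i-1}\check w(i+1)\|_-\le Ce^{\ell-i}\e e^{i/2}.
\]
Summing over $j\le i<\ell$ proves the lemma.
\end{proof}

\subsection{Proof of Theorems \ref{T3} and \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T3}]
By scaling we may assume $T(f)=1$. For $s>0$, the datum $S_sf$ has the same blow-up set and the same energy as $f$, and $S_sf\to f$ as $s\to0$. Since $\underline\E$ is lower semicontinuous, it suffices to prove the theorem for $S_sf$. We may thus assume that $v=S_\tau f$ extends to slightly negative times, so that $U(\tau,0)$ is defined along $v$. Suppose, for contradiction, that
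\begin{equation}\label{contra}
\underline\E(f)>\E(f)-\eta_0 .
\end{equation}

\noindent{\bf Step 1.} \emph{The two parts of the solution.} Write $\Sigma(f)=\Sigma_1\cup\Sigma_2$ with disjoint nonempty compact sets and $\infty\notin\Sigma_1$. Choose $\chi\in C_c^\infty(\RN;[0,1])$ equal to $1$ near $\Sigma_1$ and to $0$ near $\Sigma_2$. Then $G$ is compact and does not meet $\Sigma(f)$. So $u_f$ is bounded on the $2r$-neighborhood $G_2$ of $G$ for some $r\in(0,1]$, that is,
\begin{equation}\label{moat}
v\le Ce^{-\alpha\tau}\quad\text{on }G_2 .
\end{equation}
Let $G_1$ be the $r$-neighborhood of $G$. The sets $D_1=\{\chi=1\}\setminus G$ and $D_2=\{\chi=0\}\setminus G$ are open, their boundaries lie in $G$, and $u_f$ is unbounded on each of them.

We claim that $\sup_{D_i}v(\tau)>c_0$ for $i=1,2$ and all large $\tau$. Otherwise, consider the solution of \eqref{P} with datum $v(\tau)$, whose blow-up time is $1$. By \eqref{moat} it stays below $c_0$ on $G_2$. Comparison in $D_i$ with \eqref{ode} shows that it is bounded there, a contradiction.

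Apply Lemma \ref{limits} at points of $D_2$ where $v>c_0$. The limit has a component containing the origin. By \eqref{moat}, its compact connected subsets correspond to subsets of $D_2$ for large times. Hence Lemma \ref{prof} gives
\[
\liminf_{\tau\to\infty}\int(1-\chi)v^{m+1}\ge\eta_0 .
\]
Now let $W$ be any locally uniform limit of $v(\tau_n)$ with $\tau_n\to\infty$. It vanishes on $G$ and is nonzero in the bounded set $D_1$. Therefore
\begin{equation}\label{part}
\chi W\text{ is a profile},\qquad T(\chi W)=1,\qquad\int(\chi W)^{m+1}\le\E(f)-\eta_0 .
\end{equation}

\noindent{\bf Step 2.} \emph{Choice of the perturbation.} Fix $R\ge1$ and an integer $j\ge1$, to be chosen at the end. By Proposition \ref{lin} (iii), there is $h\in C_c^\infty(\RN)$ such that
\[
\phi^*:=U(j,0)h+(1-\chi)U(j,0)f\quad\text{satisfies}\quad\|\phi^*\|_-\le1 .
\]
Below, $C$ does not depend on $R$, $j$ or $h$. For a large integer $\ell$ put
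\[
\e=Re^{-\ell},\qquad\nu=T(f+\e h^-)^\alpha,\qquad f_\ell=\nu(f+\e h^-),\qquad\tilde f_\ell=\nu(f+\e h^+).
\]
Both $f_\ell$ and $\tilde f_\ell$ belong to $\X$ and tend to $f$. Also $T(f_\ell)=1$ and $\tilde f_\ell-f_\ell=\e\nu h$. By Theorem \ref{T4}, $\nu=1+O(\e)$, and we pass to a subsequence along which $(\nu-1)/\e$ converges.

Let $w=S_\tau f_\ell$ and $\tilde w=S_\tau\tilde f_\ell$. By Proposition \ref{alt} and \eqref{contra},
\begin{equation}\label{wv}
\sup_{0\le\tau\le\ell}\|w(\tau)-v(\tau)\|_\infty\to0 .
\end{equation}
By \eqref{moat}, there is $\tau_1$, depending only on $v$ and $r$, such that $w\le\delta(r)$ on $G_2\times[\tau_1,\ell]$ for large $\ell$. Lemma \ref{barrier} then gives $w^{m-1}\le Ce^{-\tau}$ on $G_1\times[0,\ell]$.

Define $w_\e$ and $\check w$ from $f_\ell$ as in Lemma \ref{glue}, and put $w^*(\tau)=S_{\tau-j}\check w(j)$ for $\tau\ge j$. By \eqref{scale}, $\|w_\e(\ell)\|_\X\le CR^{-\alpha}$. So Lemma \ref{glue} gives
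\begin{equation}\label{star}
\|w^*(\ell)-\chi w(\ell)\|_-\le C\big(R^{-\alpha}+Re^{-j/2}\big).
\end{equation}

\noindent{\bf Step 3.} \emph{The solution $\tilde w$ follows $w^*$.} We compare each of $w$, $w_\e$ and $\tilde w$ with $v$. Proposition \ref{lin} (i) gives, as $\ell\to\infty$,
\[
\frac{\tilde w(j)-w(j)}\e\wto U(j,0)h,\qquad\frac{w(j)-w_\e(j)}\e\wto U(j,0)f .
\]
Hence $(\tilde w(j)-w^*(j))/\e\wto\phi^*$. Comparing $\tilde w$ and $w^*$ with $v$ in the same way, we get
\[
\frac{\tilde w(\tau)-w^*(\tau)}\e\wto U(\tau,j)\phi^*\qquad\text{for each fixed }\tau\ge j .
\]
The limit has norm at most $Ce^{\tau-j}$, by Proposition \ref{sharp}. Apply Lemma \ref{weak} on $[j,j']$, with $j'$ so large that the first term on its right-hand side is at most $1$. For large $\ell$ we obtain
\[
\|\tilde w(j')-w^*(j')\|_-\le C\e e^{j'-j}.
\]
Both functions tend to $v(j')$ in $\X$, and $T(w^*(j'))\ge1$ because $w^*\le w$. If $Re^{-j}$ is small, Proposition \ref{lip} (ii) shows that $\tilde w(\ell)$ is defined and bounded by $C$ in $\X\cap C^\gamma$, and that
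\begin{equation}\label{follow}
\|\tilde w(\ell)-w^*(\ell)\|_-\le C\e e^{\ell-j}=CRe^{-j}.
\end{equation}

\noindent{\bf Step 4.} \emph{The energy drops.} Along a subsequence, $v(\ell)\to W$ locally uniformly. By \eqref{wv}, $\chi w(\ell)\to\chi W$ in $\X$. Combining \eqref{star} and \eqref{follow},
\[
\limsup_{\ell\to\infty}\|\tilde w(\ell)-\chi W\|_-\le C\big(R^{-\alpha}+Re^{-j/2}\big).
\]
We make the right-hand side as small as we wish by choosing first $R$ and then $j$. By Theorem \ref{T4}, \eqref{part} and \eqref{interp}, $T(\tilde w(\ell))$ is then as close to $1$, and $\tilde w(\ell)$ as close to $\chi W$ in $L^{m+1}$, as we wish. By \eqref{Einf},
\[
\E(\tilde f_\ell)=\E(\tilde w(\ell))\le T(\tilde w(\ell))^{\alpha(m+1)}\int\tilde w(\ell)^{m+1}.
\]
Since $\tilde f_\ell\to f$, it follows from \eqref{part} that $\underline\E(f)\le\E(f)-\eta_0$. This contradicts \eqref{contra}.
\end{proof}

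\begin{proof}[Proof of Theorem \ref{T1}]
Let
\[
\mathcal O=\{f\in\X\mid\E(f)-\underline\E(f)<\eta_0\}.
\]
This set is open because $\E-\underline\E$ is upper semicontinuous. Every nonempty open set $\mathcal U\subset\X$ contains some $f$ with $\E(f)<\inf_{\mathcal U}\E+\eta_0$, and this $f$ belongs to $\mathcal O$. So $\mathcal O$ is dense. By Theorem \ref{T3}, $\Sigma(f)$ is connected for every $f\in\mathcal O$.
\end{proof}

\section{Prescribed blow-up sets}

In this section we prove Theorem \ref{T2}. We build a profile with support $\overline\Omega$, read off $K$ from the equation, and arrange that no other profile exists.

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Step 1.} \emph{The profile near $\partial\Omega$.} Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\beta=2m\alpha$, so that $\beta/m=\beta-2>0$. In $\Omega$, near the boundary, put
\[
Z_1=c\,d^\beta(1+b_1d+b_2d^2),\qquad\alpha c^{1/m-1}=\beta(\beta-1),\qquad b_1=-\frac{\Delta d}{\beta+1-(\beta-1)/m},
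\]
where $b_2$ is a constant. The terms of order $d^{\beta-2}$ and $d^{\beta-1}$ in $\Delta Z_1-\alpha Z_1^{1/m}$ cancel, leaving
\[
\Delta Z_1-\alpha Z_1^{1/m}=c\,d^\beta\Big[\Big((\beta+2)(\beta+1)-\frac{\beta(\beta-1)}m\Big)b_2+b_3(x)+O(d)\Big].
\]
Here $b_3$ is bounded and independent of $b_2$. Fixing $b_2$ large, we find $r_0>0$ such that
\[
0\le\Delta Z_1-\alpha Z_1^{1/m}\le CZ_1\qquad\text{for }0<d<r_0 .
\]
After reducing $r_0$, we extend $Z_1$ to a smooth positive function in $\Omega$, and by zero outside. Then $Z_1\in C^2(\RN)$.

\noindent{\bf Step 2.} \emph{The coefficient.} Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $\Omega$, and let $\varphi_1$ be the first eigenfunction, extended by zero. Choose $r<r_0$ so small that $\Omega'=\{x\in\Omega\mid d>r\}$ is connected and has first eigenvalue $\lambda'<\lambda_2$. Extend the first eigenfunction of $\Omega'$ by zero and mollify it. We obtain $\varphi\in C_c^\infty(\Omega)$ with $\varphi\ge0$, $\varphi>0$ in $\Omega'$, and $-\Delta\varphi\le\lambda'\varphi$. For $n\ge1$ set
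\[
Z=Z_1+n\varphi,\qquad K=\frac{\alpha Z^{1/m}-\Delta Z}{Z}\ \text{ in }\Omega,\qquad K=-n\ \text{ outside }\Omega .
\]
Then $K$ is bounded and $W=Z^{1/m}$ is a profile with support $\overline\Omega$. Consider the form
\[
B(z,\tilde z)=\int\big(Kz\tilde z-\nabla z\cdot\nabla\tilde z\big).
\]
We have $B(Z,Z)=\alpha\int W^{m+1}>0$, so (K2) holds.

At points of $\Omega$ where $\varphi=0$, we have $K\le0$. Where $\varphi>0$,
\[
K\le\lambda'+\frac{\alpha Z^{1/m}+|\Delta Z_1|}{Z},
\]
and the last term is bounded uniformly in $n$ and tends to zero pointwise. We claim that, for large $n$,
\begin{equation}\label{neg}
B(z,z)<0\qquad\text{for all }z\in H^1\setminus\{0\}\text{ with }\int z\varphi_1=0 .
\end{equation}
If not, take counterexamples $z_n$ with $\|z_n\|_2=1$. They are bounded in $H^1$, and $\int_{\RN\setminus\Omega}z_n^2\to0$. A weak limit $z$ belongs to $H_0^1(\Omega)$ and satisfies $\|z\|_2=1$, $\int z\varphi_1=0$ and $\int|\nabla z|^2\le\lambda'<\lambda_2$. This is impossible. We fix $n$ such that \eqref{neg} holds.

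\noindent{\bf Step 3.} \emph{Uniqueness and convergence.} Let $\tilde W$ be any profile and $\tilde Z=\tilde W^m$. By the two equations and H\"older's inequality,
\[
B(Z,\tilde Z)^2=\alpha^2\int W\tilde W^m\int\tilde WW^m\le\alpha^2\int W^{m+1}\int\tilde W^{m+1}=B(Z,Z)B(\tilde Z,\tilde Z).
\]
If $Z$ and $\tilde Z$ were linearly independent, \eqref{neg} would make $B$ indefinite on their span, and the opposite strict inequality would hold. So they are proportional, and the equation gives $\tilde W=W$.

Let $f\in\X$ and let $v$ be its rescaled solution. In Lemma \ref{limits}, every limit with $|x_n|\to\infty$ is zero, because $K_\infty$ is then a negative constant. Since $\|v(\tau)\|_\infty\ge c_0$, every other limit is a translate of the unique profile. Hence $v(\tau)\to W$ uniformly in $\RN$. Lemma \ref{barrier} shows that $u_f$ is bounded outside every neighborhood of $\overline\Omega$, and Lemma \ref{limits} (ii) gives $\Sigma(f)=\overline\Omega$.
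\end{proof}

\end{document}
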